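# Schur analysis of operator Hausdorff moment sequences and the cluster points of matricial canonical moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritzsche, Kirstein and Mädler constructed a transformation of matricial Hausdorff moment sequences which shifts their canonical moments. We extend the transformation and the shift theorem to bounded operators on an arbitrary Hilbert space, with no closed range hypothesis. For $q\times q$ measures we then relate the long-run behaviour of the algorithm to the rank of the density. The normalized iterates tend to the arcsine distribution in total variation exactly when this rank is maximal almost everywhere. For an arbitrary rank function, $q$ explicit inequalities describe exactly which matrices can be cluster points of the canonical moments.

**Keywords:** Hausdorff moment problem, Schur algorithm, canonical moments, shorted operator, arcsine distribution, Rakhmanov's theorem

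**MSC:** 44A60, 47A57, 42C05

## 1. Introduction

Matricial moment sequences on a compact interval $[\alpha,\beta]$ are parametrized by their canonical moments $e_0,e_1,\dots$ [12]. In [13], Fritzsche, Kirstein and Mädler introduced the $\mathcal F$-transformation of such sequences. Their main result [13, Theorem 9.14] says that it shifts the canonical moments to the left. They deduced that a measure is central precisely when one of its transforms is a matrix multiple of the arcsine distribution $\omega$ [13, Theorem 10.9]. The function-theoretic counterpart is developed in [14].

On the unit circle, the Schur algorithm has long been available for operator-valued functions (see [3]), and for non-degenerate matrix measures the two settings are linked by the Geronimus relations [10]. The construction of [13], however, rests on Moore–Penrose inverses. In infinite dimensions these are generally unbounded from the first step on. We show that regularized inverses give a strongly convergent substitute, and that the shift theorem then holds in every Hilbert space (Theorem 4.2).

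For a non-central matrix measure $\sigma$, it is natural to ask how close the algorithm comes to the arcsine distribution. If the density $\sigma'$ is invertible almost everywhere, then $e_k\to\frac12I$ by Van Assche's matrix version [21] of Rakhmanov's theorem. In the scalar case Khrushchev [16] characterized this hypothesis through the Schur iterates; the extension of his methods to matrices is posed as an open question in [8, Section 3.13]. For scalar Jacobi matrices, the coefficients bound the size of the absolutely continuous spectrum [18, 20], and the right limits are reflectionless on it [19]. The latter theorem has been carried over to CMV matrices [5] and, on the set of full multiplicity, to block Jacobi matrices [7] (see also [1]).

We prove the matrix form of Khrushchev's criterion, and then remove the assumption of full rank. Let $v_1(e)\ge\dots\ge v_q(e)$ be the eigenvalues of $\frac2\pi\arccos|2e-I|$. Theorem 6.4 states that $e$ is a cluster point of the canonical moments of some measure with $\operatorname{rank}\sigma'=m$ almost everywhere if and only if
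$$\sum_{j>l}v_j(e)\ \ge\ \int (m-l)_+\,d\omega\qquad(l=0,\dots,q-1).$$

Several ideas are borrowed. Our model is the geometry of two projections [15], and it is a coordinate-free form of the CMV factorization [6, 3]. Decoupling by a perturbation of finite rank goes back to Dombrowski [11]. Krein's phase function is used to bound Jacobi coefficients in [20]. Lemma A.3 is a matrix form of the value distribution argument of Breimesser and Pearson [4].

The material is arranged as follows. Section 2 introduces operator canonical moments. Section 3 constructs the transformation, and Section 4 proves the shift theorem. Section 5 treats convergence to the arcsine distribution, and Section 6 the cluster points. An appendix contains the facts on dissipative matrices used in Sections 5 and 6.

## 2. Operator $[\alpha,\beta]$-Hausdorff moment sequences

Throughout, $\alpha<\beta$, $\delta=\beta-\alpha$, $\kappa\in\mathbb N_0\cup\{\infty\}$, and $\mathcal H$ is a complex Hilbert space. Operators are bounded and projections are orthogonal. We write $P^\perp=I-P$, and $\mathbb P_A$ for the projection onto $\overline{\operatorname{ran}}\,A$. For a sequence $s=(s_j)_{j=0}^\kappa$ of operators on $\mathcal H$, put
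$$a_j=s_{j+1}-\alpha s_j,\qquad b_j=\beta s_j-s_{j+1},\qquad c_j=\beta a_j-a_{j+1},\qquad H_n(s)=[s_{i+j}]_{i,j=0}^n .$$

**Definition 2.1.** The class $\mathcal F_\kappa(\mathcal H)$ is defined by $H_n(s),H_{n-1}(c)\ge0$ if $\kappa=2n$, and by $H_n(a),H_n(b)\ge0$ if $\kappa=2n+1$. For $\kappa=\infty$ all these conditions are imposed.

**Definition 2.2.** A *realization* of $s$ is a triple $(P,Q,V)$ of two projections on a Hilbert space $\mathcal K$ and an operator $V\colon\mathcal H\to\mathcal K$ such that $PV=V$ and
$$s_j=V^*T^jV\quad(0\le j\le\kappa),\qquad\text{where } T=\beta I-\delta PQP .$$

If $y=\sum_{j\le n}T^jVh_j$, then the quadratic forms of $H_n(s)$, $H_n(a)$, $H_n(b)$, $H_n(c)$ at $(h_0,\dots,h_n)$ are, respectively,
$$\|y\|^2,\qquad\delta\|Q^\perp y\|^2,\qquad\delta\|Qy\|^2,\qquad\delta^2\|P^\perp Qy\|^2. \tag{2.1}$$

The next lemma restates the classical solvability criterion (cf. [2]).

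**Lemma 2.3.** *A sequence belongs to $\mathcal F_\kappa(\mathcal H)$ if and only if it has a realization. In particular, it then extends to a member of $\mathcal F_\infty(\mathcal H)$.*

*Proof.* Sufficiency follows from (2.1). Conversely, let $\kappa\in\{2n,2n+1\}$. Since $\delta s_j=a_j+b_j$, we have $H_n(s)\ge0$ in both cases. Let $\mathcal K_0$ be the Hilbert space which this form generates from the $\mathcal H$-valued polynomials of degree at most $n$. For $\kappa=\infty$ use all polynomials. Let $V$ embed the constants.

If $\kappa$ is odd or infinite, the form $[s_{i+j+1}]$ defines an operator $T_0$ with $\alpha I\le T_0\le\beta I$. If $\kappa=2n$, multiplication by $(2x-\alpha-\beta)/\delta$ is a Hermitian contraction on the polynomials of degree less than $n$. By Krein's theorem [17] it has a selfadjoint contractive extension, which we write as $(2T_0-\alpha-\beta)/\delta$. In all cases $s_j=V^*T_0^jV$ for $j\le\kappa$. With $B=(\beta I-T_0)/\delta$, take
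$$\mathcal K=\mathcal K_0\oplus\mathcal K_0,\qquad P=I\oplus0,\qquad Q=\begin{pmatrix}B&(B-B^2)^{1/2}\\(B-B^2)^{1/2}&I-B\end{pmatrix}.\qquad\square$$

If $H_n(x)\ge0$, the Schur complement $L_n(x)\ge0$ is defined as a shorted operator [17]:
$$\langle L_n(x)h,h\rangle=\inf\Big\{\sum_{i,j=0}^n\langle x_{i+j}h_j,h_i\rangle:\ h_0,\dots,h_{n-1}\in\mathcal H,\ h_n=h\Big\}.$$

**Definition 2.4.** For $s\in\mathcal F_\infty(\mathcal H)$, let
$$\mathfrak f_{4n+1}=L_n(a),\quad\mathfrak f_{4n+2}=L_n(b),\quad\mathfrak f_{4n+3}=L_n(c),\quad\mathfrak f_{4n+4}=L_{n+1}(s).$$
Let $d_k=\mathfrak f_{2k+1}+\mathfrak f_{2k+2}$ and $\Pi_k=\mathbb P_{d_k}$. The *canonical moments* are $e_0=s_0$ and, for $k\ge1$, the unique operators $e_k$ with
$$0\le e_k\le\Pi_{k-1},\qquad\mathfrak f_{2k}=d_{k-1}^{1/2}e_kd_{k-1}^{1/2}.$$

These exist because $0\le\mathfrak f_{2k}\le d_{k-1}$. The operator $s_{k+1}$ enters $\mathfrak f_{2k+1}$ and $\mathfrak f_{2k+2}$ only additively, and with opposite signs. Hence $\mathfrak f_{2k-1},\mathfrak f_{2k},d_k,e_k$ depend only on $s_0,\dots,s_k$, and they are defined for $k\le\kappa$ whenever $s\in\mathcal F_\kappa(\mathcal H)$. For matrices they are the quantities of [12, 13].

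Given a realization, let $R_k=P$ for even $k$ and $R_k=Q$ for odd $k$. Put $V_0=V$ and $V_k=R_kV_{k-1}$. Let $\mathcal M_k$ be the closed span of the ranges of $V_0,\dots,V_k$, with projection $M_k$ and $M_{-1}=0$. Set
$$Y_k=M_{k-1}^\perp V_k,\qquad N_k=\mathbb P_{Y_k}=M_k-M_{k-1},\qquad\mathcal N_k=\operatorname{ran}N_k ,$$
and let $Y_k=J_k|Y_k|$ be the polar decomposition.

**Lemma 2.5.** *Let $(P,Q,V)$ realize $s\in\mathcal F_\infty(\mathcal H)$.*

(a) *$\mathcal M_k$ reduces $R_k$, both $P$ and $Q$ map $\mathcal M_k$ into $\mathcal M_{k+1}$, and $Y_{k+1}=N_k^\perp R_{k+1}Y_k$.*

(b) *$\mathfrak f_{2k+1}=\delta^{k+1}Y_k^*R_{k+1}^\perp Y_k$ and $\mathfrak f_{2k+2}=\delta^{k+1}Y_k^*R_{k+1}Y_k$.*

(c) *$d_k=\delta^{k+1}Y_k^*Y_k$ and $e_{k+1}=J_k^*R_{k+1}J_k$. Moreover,*
$$d_0=\delta e_0,\qquad d_{k+1}=\delta\,d_k^{1/2}(e_{k+1}-e_{k+1}^2)d_k^{1/2}. \tag{2.2}$$

*Proof.* (a) The operator $R_kV_j$ equals $V_j$ or $V_{j+1}$ according as $k-j$ is even or odd. This gives the first two claims. In particular, $R_{k+1}$ commutes with $M_{k-1}$, which gives the recursion.

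(b) Let $\mathcal P_n$ be the closed span of the ranges of $V,TV,\dots,T^nV$, or equivalently of $V_0,V_2,\dots,V_{2n}$. The range of $T^nV-(-\delta)^nV_{2n}$ lies in $\mathcal P_{n-1}$, and
$$Q\mathcal M_{2n-1}=\overline{Q\mathcal P_{n-1}},\quad Q^\perp\mathcal M_{2n-1}=\overline{Q^\perp\mathcal P_{n-1}},\quad P\mathcal M_{2n}=\mathcal P_n,\quad P^\perp\mathcal M_{2n}=\overline{P^\perp Q\mathcal P_{n-1}} .$$
For $R\in\{R_{k+1},R_{k+1}^\perp\}$ we have $\|RY_kh\|=\operatorname{dist}(RV_kh,R\mathcal M_{k-1})$. By (2.1), the four Schur complements are given by these squared distances multiplied by $\delta^{k+1}$. For example,
$$\langle L_n(c)h,h\rangle=\delta^2\operatorname{dist}(P^\perp QT^nVh,\,P^\perp Q\mathcal P_{n-1})^2=\delta^{2n+2}\|P^\perp Y_{2n+1}h\|^2 .$$

(c) The first two formulas follow from (b). For (2.2), use (a) and $N_k=J_kJ_k^*$. $\square$

**Proposition 2.6.** *The map $s\mapsto(e_k)_{k=0}^\kappa$ is a bijection of $\mathcal F_\kappa(\mathcal H)$ onto the set of sequences with $e_0\ge0$ and $0\le e_k\le\mathbb P_{d_{k-1}}$, where the $d_k$ are given by (2.2).*

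*Proof.* Let $(s_j)_{j=0}^k\in\mathcal F_k(\mathcal H)$ and fix one admissible $s_{k+1}$. Adding a selfadjoint $X$ to $s_{k+1}$ changes only the last diagonal blocks of the two relevant Hankel matrices, by $X$ and $-X$. By the definition of $L_n$, both stay non-negative exactly when $0\le\mathfrak f_{2k+2}\pm X\le d_k$, with a sign depending only on $k$. So the admissible $s_{k+1}$ correspond bijectively to the operators $0\le e_{k+1}\le\Pi_k$. $\square$

## 3. The $\mathcal F$-transformation for sequences of operators

Let $\kappa\ge1$ and $s\in\mathcal F_\kappa(\mathcal H)$. We identify a sequence with its generating series, for example $a(w)=\sum a_jw^j$. In this notation, the matrix transform of [13, Section 8] is
$$t(w)=(1-\beta w)^{-1}a_0s_0^+\,b(w)\,a^\sharp(w)\,a_0\pmod{w^\kappa}. \tag{3.1}$$
Here $s_0^+$ is the Moore–Penrose inverse, and $a^\sharp$ is the inverse of $a$ on $\operatorname{ran}a_0$, extended by zero.

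**Definition 3.1.** For $\varepsilon>0$, let
$$t^\varepsilon(w)=(1-\beta w)^{-1}a_0(s_0+\varepsilon I)^{-1}b(w)\,(a(w)+\varepsilon I)^{-1}a_0\pmod{w^\kappa}.$$
The *$\mathcal F$-transform* of $s$ is the sequence $(t_j)_{j=0}^{\kappa-1}$ of strong limits $t_j=\lim_{\varepsilon\downarrow0}t_j^\varepsilon$.

**Remark 3.2.** The operator $t_j^\varepsilon$ involves only $s_0,\dots,s_{j+1}$. In finite dimensions, every $a_j$ is Hermitian and vanishes on $\ker a_0$, and $\operatorname{ran}a_0\subseteq\operatorname{ran}s_0$. Hence the limit is (3.1).

Given a realization of $s$, put
$$N=N_0,\qquad W=\delta^{1/2}Q^\perp V,\qquad E=\mathbb P_W,\qquad D=Q^\perp-E .$$
Since $DV=DQ^\perp V=0$, the projections $D$ and $N$ are mutually orthogonal.

**Proposition 3.3.** *The limits in Definition 3.1 exist, and $t$ has the realization*
$$P'=I-D-N=Q+E-N,\qquad Q'=P-N,\qquad V'=\delta N^\perp QV .$$

*Proof.* We may assume $\kappa=\infty$. Note that $P'V'=V'$, since $NV'=DV'=0$. Put $u=\delta w/(1-\alpha w)$, so that $1-u=(1-\beta w)/(1-\alpha w)$. On $\operatorname{ran}P$ we have $I-wT=(1-\alpha w)(I-uPQ^\perp P)$. Therefore
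$$a(w)=W^*G(w)W,\qquad G(w)=(1-\alpha w)^{-1}(I-uQ^\perp PQ^\perp)^{-1}.$$
We work in a small disc about $w=0$ on which $\|G-I\|\le\frac12$.

The identity $(1-\alpha w)b=\delta s_0-(1-\beta w)a$ gives
$$(1-\alpha w)t^\varepsilon=\frac{\delta\,a_0(a+\varepsilon)^{-1}a_0}{1-\beta w}-a_0(s_0+\varepsilon)^{-1}a_0+\frac{1-\beta w-\delta}{1-\beta w}\,\varepsilon\,a_0(s_0+\varepsilon)^{-1}(a+\varepsilon)^{-1}a_0 . \tag{3.2}$$
The contractions $E_\varepsilon=W(a_0+\varepsilon)^{-1}W^*$ tend strongly to $E$, and
$$(a+\varepsilon)^{-1}W^*=(a_0+\varepsilon)^{-1}W^*\big(I+(G-I)E_\varepsilon\big)^{-1}.$$
By the Neumann series, $a_0(a+\varepsilon)^{-1}a_0\to W^*\hat G^{-1}W$, where $\hat G$ is the compression of $G$ to $\operatorname{ran}E$. Since $a_0=\delta^{1/2}W^*V$, we also have $a_0(s_0+\varepsilon)^{-1}a_0\to\delta W^*NW$.

By the spectral theorem, $\varepsilon^{1/2}V(s_0+\varepsilon)^{-1}$ is bounded, and $\varepsilon^{1/2}(a_0+\varepsilon)^{-1}W^*$ is bounded and tends strongly to $0$. So the last term of (3.2) tends strongly to $0$. All bounds are uniform in $w$. By Cauchy's formula the Taylor coefficients converge strongly, and
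$$(1-\alpha w)\,t(w)=\frac{\delta\,W^*\hat G^{-1}W}{1-\beta w}-\delta W^*NW . \tag{3.3}$$

Let $\Xi=I-uP$, and let $\Xi/D$ be the Schur complement of its $D$-block, acting on $\ker D$. Since $Q^\perp=E+D$, the operator $\hat G^{-1}$ is $1-\alpha w$ times the compression of $\Xi/D$ to $\operatorname{ran}E$. On the other hand, $\Xi/D$ is the inverse of the compression of $\Xi^{-1}=(1-u)^{-1}(I-uP^\perp)$ to $\ker D=\mathcal N_0\oplus\operatorname{ran}P'$. As $P^\perp N=0$, this gives
$$\Xi/D=(1-u)\big(N+P'(I-uP'P^\perp P')^{-1}P'\big).$$
Insert this into (3.3) and use $\delta^{1/2}P'W=-V'$. The result is
$$(1-\alpha w)t(w)=V'^*(I-uP'P^\perp P')^{-1}V'.$$
On $\operatorname{ran}P'$, the operator $T'=\beta I-\delta P'Q'P'$ equals $\alpha I+\delta P'P^\perp P'$. Hence $t(w)=V'^*(I-wT')^{-1}V'$. $\square$

## 4. A Schur type algorithm in the class $\mathcal F_\kappa(\mathcal H)$

**Definition 4.1.** Let $s^{[0]}=s$. For $1\le k\le\kappa$, let $s^{[k]}$ be the $\mathcal F$-transform of $s^{[k-1]}$.

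For $\dim\mathcal H<\infty$, the following result reduces to [13, Theorems 9.13 and 9.14].

**Theorem 4.2.** *Let $\mathcal H$ be any complex Hilbert space, let $s\in\mathcal F_\kappa(\mathcal H)$, and let $k\le\kappa$ be a non-negative integer. Then $s^{[k]}\in\mathcal F_{\kappa-k}(\mathcal H)$, and*
$$e_0(s^{[k]})=\delta^{k-1}d_k,\qquad e_j(s^{[k]})=e_{k+j}\quad(1\le j\le\kappa-k).$$
*Moreover, $d_j(s^{[k]})=\delta^kd_{k+j}$ for $0\le j\le\kappa-k$, and $\mathfrak f_j(s^{[k]})=\delta^k\mathfrak f_{2k+j}$ for $1\le j\le2(\kappa-k)$.*

*Proof.* By Lemma 2.3 and Remark 3.2 we may take $\kappa=\infty$, and by induction $k=1$. Proposition 3.3 and Lemma 2.3 give $s^{[1]}\in\mathcal F_\infty(\mathcal H)$. Primes will refer to the realization in Proposition 3.3. First we note that
$$R'_{j+1}Y_{j+1}=R_{j+2}Y_{j+1}\qquad(j\ge0).$$
Indeed, for even $j$ we have $R'_{j+1}=P-N$ and $NY_{j+1}=0$. For odd $j$ we have $R'_{j+1}=Q+E-N$, and the ranges of $E$ and $N$ lie in $\mathcal M_1$, which is orthogonal to $\operatorname{ran}Y_{j+1}$.

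Since $Y_0'=V'=\delta Y_1$, the recursion in Lemma 2.5(a) now yields $Y_j'=\delta Y_{j+1}$ for all $j$. By Lemma 2.5(b), $\mathfrak f'_j=\delta\mathfrak f_{j+2}$ for $j\ge1$. The other formulas follow from Definition 2.4 and $d_0'=\delta e_0'$. $\square$

By Lemma 2.3 and the spectral theorem, $\mathcal F_\infty(\mathcal H)$ consists of the moment sequences of the non-negative operator measures $\sigma$ on $[\alpha,\beta]$. Let $\sigma^{[k]}$ be the measure with moments $s^{[k]}$, and let
$$\omega(dx)=\frac{dx}{\pi\sqrt{(x-\alpha)(\beta-x)}} .$$
We call $\sigma$ *central of order $k\ge1$* if $e_j=\frac12\Pi_{j-1}$ for all $j\ge k$.

**Corollary 4.3.** *An operator measure $\sigma$ is central of order $k$ if and only if $\sigma^{[k-1]}=\omega\cdot\delta^{k-2}d_{k-1}$.*

*Proof.* By (2.2), centrality means $e_j=\frac12\Pi_{k-1}$ for all $j\ge k$. The canonical moments of $\omega$ are $1,\frac12,\frac12,\dots$ [9, Example 1.3.6]. For an operator $A\ge0$, the Schur complements of $\omega A$ are those of $\omega$ multiplied by $A$. So $\omega A$ has canonical moments $A,\frac12\mathbb P_A,\frac12\mathbb P_A,\dots$. Now apply Theorem 4.2 and Proposition 2.6. $\square$

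**Example 4.4.** Let $s_j$ be multiplication by $x^j$ on $L^2(\omega)$. Then neither $a_0=x-\alpha$ nor $d_1=(x-\alpha)(\beta-x)$ has closed range. Since $L_1(s)=0$, we get $e_2=0$ and $\sigma^{[2]}=0$, although $\sigma$ is absolutely continuous. Thus the transformation can destroy the absolutely continuous part in infinite dimensions. For this reason the next two sections concern matrices.

## 5. The transformation for matrix measures and the arcsine distribution

From now on $\mathcal H=\mathbb C^q$. The substitution $x=\frac12(\alpha+\beta-\delta\cos\theta)$ carries normalized arc length on the unit circle $\mathbb T$ to $\omega$. We denote both measures by $\omega$, and identify subsets of $[\alpha,\beta]$ with conjugation-invariant subsets of $\mathbb T$. Let $\sigma'$ be the density of the absolutely continuous part of $\sigma$ with respect to $\omega$. For $z$ in the unit disc $\mathbb D$, put
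$$F_\sigma(z)=\int\frac{1-z^2}{1-2z\cos\theta+z^2}\,d\sigma .$$
Then $\operatorname{Re}F_\sigma=\sigma'$ almost everywhere on $\mathbb T$. If $s_0=I$, then $F_\sigma=(I+zf)(I-zf)^{-1}$ with a holomorphic contractive function $f$, the *Schur function* of $\sigma$. It satisfies $f(0)=2e_1-I$.

**Lemma 5.1.** (a) *$\operatorname{rank}(\sigma^{[1]})'=\operatorname{rank}\sigma'$ almost everywhere.*

(b) *If $s_0=I$ and $d_1$ is invertible, then $F_{\sigma^{[1]}}=a_0(I+f)(I-f)^{-1}a_0$.*

*Proof.* In finite dimensions, the limit of (3.2) reads
$$(1-\alpha w)t(w)=\frac{\delta\,a_0a^\sharp(w)a_0}{1-\beta w}-a_0s_0^+a_0 . \tag{5.1}$$

(a) Let $A(y)=\int(y-x)^{-1}(x-\alpha)\,\sigma(dx)$ for $\operatorname{Im}y>0$. With $w=1/y$, formula (5.1) becomes
$$\int\frac{\sigma^{[1]}(dx)}{y-x}=\frac{\delta\,a_0A(y)^+a_0}{(y-\alpha)(y-\beta)}-\frac{a_0s_0^+a_0}{y-\alpha}.$$
On $\operatorname{ran}a_0$, the function $-A$ has positive definite imaginary part, so its boundary values are invertible almost everywhere. There $\operatorname{Im}A^{-1}=-A^{-1}(\operatorname{Im}A)(A^{-1})^*$. The claim follows by Stieltjes inversion.

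(b) Let $\chi=(1+z)/(1-z)$, and for small $z$ choose $w$ with $\delta w/(1-\alpha w)=1-\chi^2$. Then $F_\sigma=\chi(1-\alpha w)s(w)$, and likewise for $\sigma^{[1]}$. Also $w\,a(w)=F_\sigma/\chi-I$. Hence (5.1) gives $F_{\sigma^{[1]}}=a_0(I-\chi F_\sigma)(F_\sigma-\chi I)^{-1}a_0$. Substitute $F_\sigma=(I+zf)(I-zf)^{-1}$. $\square$

Let $\mathsf J=\operatorname{diag}(-I,I)$. A block matrix $A$ with $A^*\mathsf JA=\mathsf J$ acts on contractions by $A[g]=(A_{11}g+A_{12})(A_{21}g+A_{22})^{-1}$. The next proposition applies in particular to the usual matrix Schur algorithm on the circle. Its scalar case is due to Khrushchev [16].

**Proposition 5.2.** *Let $f_0,f_1,\dots$ be $q\times q$ Schur functions with $f_j=A_j[zf_{j+1}]$, where the $A_j$ are constant and $A_j^*\mathsf JA_j=\mathsf J$. If $\|f_0\|<1$ almost everywhere on $\mathbb T$, then $\int\operatorname{tr}f_k^*f_k\,d\omega\to0$.*

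*Proof.* Put $\mathsf C=\begin{pmatrix}I&I\\-I&I\end{pmatrix}$ and $\mathsf D=\operatorname{diag}(zI,I)$. For fixed $k$ and a contraction $g$, let
$$\binom{\mathsf x_g}{\mathsf y_g}=\mathsf C\,\mathsf DA_0\,\mathsf DA_1\cdots\mathsf DA_{k-1}\,\mathsf D\binom gI .$$
In $\mathbb D$ we have $\mathsf x_g^*\mathsf y_g+\mathsf y_g^*\mathsf x_g\ge2(I-|z|^2g^*g)>0$, so $\mathsf y_g$ is invertible. On $\mathbb T$,
$$\mathsf x_g^*\mathsf y_h+\mathsf y_g^*\mathsf x_h=2(I-g^*h). \tag{5.2}$$
Write $\mathsf y_g=\mathsf y_0(I-Bg)$. The function $B$ is holomorphic in $\mathbb D$ and $B(0)=0$. Also $\|B\|<1$ there, since $\mathsf y_g$ is invertible for every contraction $g$. Hence $\Psi=\mathsf y_{f_k}^{-1}\mathsf y_0=(I-Bf_k)^{-1}$ satisfies $\operatorname{Re}\Psi\ge\frac12I$ and $\Psi(0)=I$. By Fatou's lemma, $\int\operatorname{tr}\operatorname{Re}\Psi\,d\omega\le q$.

Let $F=(I+zf_0)(I-zf_0)^{-1}=\mathsf x_{f_k}\mathsf y_{f_k}^{-1}$ and $\tilde F_k=\mathsf x_0\mathsf y_0^{-1}$. Both have positive real part, and their Taylor coefficients agree up to order $k$. So $\tilde F_k\to F$ locally uniformly. By (5.2), almost everywhere on $\mathbb T$,
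$$\operatorname{Re}\operatorname{tr}\big[(F+F^*)(\tilde F_k+F^*)^{-1}\big]=\operatorname{Re}\operatorname{tr}\big[(I-f_k^*f_k)\Psi\big]\le\operatorname{tr}\operatorname{Re}\Psi-\tfrac12\operatorname{tr}f_k^*f_k .$$
Since $\operatorname{Re}F>0$ almost everywhere, Lemma A.3 applies to $iF$ and $i\tilde F_k$. It shows that the integral of the left side tends to $q$, and the claim follows. $\square$

By (2.2), the ranges of the $d_k$ decrease. So $\Pi_k$ is eventually equal to a projection $\Pi_\infty$. Let
$$\hat\sigma_k=\delta^{1-k}(d_k^{1/2})^+\,\sigma^{[k]}\,(d_k^{1/2})^+ ,$$
a measure of total mass $\Pi_k$.

**Theorem 5.3.** *For every non-negative $q\times q$ measure $\sigma$ on $[\alpha,\beta]$, we have $\operatorname{rank}\sigma'\le\operatorname{rank}\Pi_\infty$ almost everywhere. Equality holds almost everywhere if and only if $\hat\sigma_k\to\omega\,\Pi_\infty$ in total variation.*

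*Proof.* By Lemma 5.1(a), $\operatorname{rank}\sigma'=\operatorname{rank}\hat\sigma_k'\le\operatorname{rank}\Pi_k$. This gives the inequality. Convergence in total variation implies $\hat\sigma_k'\to\Pi_\infty$ in measure, and therefore equality.

Conversely, assume equality. Passing to a transform and restricting to $\operatorname{ran}\Pi_\infty$, we may suppose that all $d_k$ are invertible. Let $f_j$ be the Schur function of $\hat\sigma_j$. Formula (3.1) commutes with congruences by invertible matrices. So Lemma 5.1(b) gives invertible matrices $K_j$ with
$$(I+zf_{j+1})(I-zf_{j+1})^{-1}=K_j^*(I+f_j)(I-f_j)^{-1}K_j .$$
This means $f_j=A_j[zf_{j+1}]$ with $A_j=\mathsf C^{-1}\operatorname{diag}((K_j^*)^{-1},K_j)\,\mathsf C$, and $A_j^*\mathsf JA_j=\mathsf J$. Proposition 5.2 shows that $\hat\sigma_k'\to I$ in measure. Hence $\int\operatorname{tr}(I-\hat\sigma_k')_+\,d\omega\to0$. Since $\hat\sigma_k$ has mass $I$, this integral equals $\int\operatorname{tr}(\hat\sigma_k'-I)_+\,d\omega$ plus the trace of the singular mass. Convergence in total variation follows. $\square$

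## 6. Cluster points of the canonical moments

**Definition 6.1.** For a $q\times q$ matrix $0\le e\le I$, let $v_1(e)\ge\dots\ge v_q(e)$ be the eigenvalues of $\frac2\pi\arccos|2e-I|$.

**Theorem 6.2.** *Let $\sigma$ be any non-negative $q\times q$ measure on $[\alpha,\beta]$, and let $m=\operatorname{rank}\sigma'$. Then*
$$\liminf_{k\to\infty}\ \sum_{j>l}v_j(e_k)\ \ge\ \int(m-l)_+\,d\omega\qquad(l=0,\dots,q-1).$$

*Proof.* Fix $l$ and a realization, and put $S_k=2R_k-I$. For $k\ge2$, consider the unitary operator $U=S_kS_{k-1}$ and $C(z)=(U+z)(U-z)^{-1}$. We have $S_0US_0=U^*$ and $S_0V=V$. Also, $\operatorname{Re}U$ commutes with $P$ and equals $(\alpha+\beta-2T)/\delta$ on $\operatorname{ran}P$. Therefore $V^*U^jV=\int\cos j\theta\,d\sigma$. So
$$\Phi:=iV^*CV=iF_\sigma$$
does not depend on $k$, and $\operatorname{rank}\operatorname{Im}\Phi=m$ almost everywhere on $\mathbb T$.

*Step 1: a partial decoupling.* Put $\phi_j=\frac\pi2v_j(e_k)$. By Lemma 2.5, $\mathcal N_{k-1}\oplus\mathcal N_k$ reduces $S_k$. The compression of $S_k$ to $\mathcal N_{k-1}$ is unitarily equivalent to $2e_k-I$ on $\operatorname{ran}d_{k-1}$. Hence $\mathcal N_{k-1}$ has an orthonormal basis $(p_j)$ with
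$$S_kp_j=\pm(\cos\phi_j\,p_j+\sin\phi_j\,p_j'),$$
where the vectors $p_j'\in\mathcal N_k$ with $\phi_j>0$ are orthonormal. For $j>\dim\mathcal N_{k-1}$ we have $\phi_j=0$.

We define an operator $X\ge0$ of finite rank. For each $j>l$ with $\phi_j>0$, let $e^{iX}$ act on the span of $p_j,p_j'$ as $e^{i\phi_j}$ times the rotation taking $\cos\phi_j\,p_j+\sin\phi_j\,p_j'$ to $p_j$. On this plane we take $X$ with eigenvalues $0$ and $2\phi_j$. On the orthogonal complement of these planes let $X=0$.

Put $\tilde U=e^{iX}U$. Since $S_{k-1}\mathcal M_{k-1}=\mathcal M_{k-1}$, the construction gives
$$\operatorname{tr}X=2\sum_{j>l}\phi_j,\qquad X\mathcal M_{k-2}=\{0\},\qquad\operatorname{rank}\big(M_{k-1}^\perp\tilde UM_{k-1}\big)\le l .$$
Let $\tilde C=(\tilde U+z)(\tilde U-z)^{-1}$ and $\Phi_k=iV^*\tilde CV$. As $\operatorname{ran}U^jV\subseteq\mathcal M_{2j}$, we have $\tilde U^jV=U^jV$ for $2j\le k-2$. Thus $\Phi_k\to\Phi$ locally uniformly in $\mathbb D$.

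*Step 2: $\operatorname{rank}\operatorname{Im}\Phi_k\le l$ almost everywhere on $\mathbb T$.* Let $U_0$ be the compression of $\tilde U$ to the finite-dimensional space $\mathcal M_{k-1}$. Suppose that $\zeta\in\mathbb T$ is not an eigenvalue of $U_0$, and put $y=(U_0-\zeta)^{-1}Vh$. For $h$ in a subspace of codimension at most $l$, we have $M_{k-1}^\perp\tilde Uy=0$, and so $Vh=(\tilde U-\zeta)y$. For such $h$, as $r\uparrow1$,
$$\langle\operatorname{Im}\Phi_k(r\zeta)h,h\rangle=(1-r^2)\big\|(\tilde U-r\zeta)^{-1}(\tilde U-\zeta)y\big\|^2\le4(1-r^2)\|y\|^2\to0 .$$

*Step 3: a Schur complement.* Let $\iota$ be the inclusion of $\operatorname{ran}X$ into $\mathcal K$, and let $X_0=\iota^*X\iota$. Then $\iota^*V=0$ and $0<X_0\le\pi I$. The matrix function
$$\mathbf Z=\begin{pmatrix}\Phi&iV^*C\iota\\ i\iota^*CV&Z\end{pmatrix},\qquad Z=i\iota^*C\iota+\cot(X_0/2),$$
is dissipative, and $\operatorname{Im}Z>0$ in $\mathbb D$. The resolvent identity reads $\tilde C-C=\frac12(C-I)(e^{-iX}-I)(\tilde C+I)$. Hence
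$$(\tilde C-C)V=(C-I)\iota\,\Gamma,\qquad\Gamma=\tfrac12(e^{-iX_0}-I)\iota^*\tilde CV .$$
Apply $\iota^*$ and use $2(e^{-iX_0}-I)^{-1}+I=i\cot(X_0/2)$. This gives $iZ\Gamma=\iota^*CV$. Applying $iV^*$ instead, we obtain
$$\Phi_k=\Phi-(iV^*C\iota)\,Z^{-1}(i\iota^*CV). \tag{6.1}$$

Both $Z$ and $-Z^{-1}$ are dissipative, so $Z$ has invertible boundary values almost everywhere. The function $\operatorname{Arg}Z$ (see the appendix) is non-negative, bounded and harmonic. Therefore
$$\int\operatorname{Arg}Z\,d\omega=\operatorname{Arg}\big(\cot(X_0/2)+iI\big)=\tfrac12\operatorname{tr}X=\frac\pi2\sum_{j>l}v_j(e_k). \tag{6.2}$$

*Step 4: the limit.* Up to a null set, split $\{m>l\}$ into finitely many Borel sets $\Omega$, independent of $k$, with the following property. On $\Omega$, the function $m$ is constant, and a fixed principal $m\times m$ submatrix $\Lambda$ of $\Phi$ has $\operatorname{Im}\Lambda>0$. Let $\Lambda_k$ be the corresponding submatrix of $\Phi_k$. By (6.1), Step 2 and Lemma A.2,
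$$\operatorname{Arg}Z\ \ge\ \pi m-\frac\pi2\,l-\operatorname{Arg}(\Lambda_k-\Lambda^*)\qquad\text{almost everywhere on }\Omega .$$
By Lemma A.3,
$$\int_\Omega\operatorname{Arg}(\Lambda_k-\Lambda^*)\,d\omega\to\int_\Omega\operatorname{Arg}(2i\operatorname{Im}\Lambda)\,d\omega=\frac\pi2\,m\,\omega(\Omega).$$
Sum over the sets $\Omega$ and compare with (6.2). $\square$

To show that there are no further restrictions, we first construct scalar measures. For $q=1$, Lemma 5.1(b) is Schur's recursion
$$f_j=\tau_{\gamma_{j+1}}(zf_{j+1}),\qquad\tau_\gamma(\xi)=\frac{\gamma+\xi}{1+\gamma\xi},\qquad\gamma_k=2e_k-1 .$$
Call a Schur function *admissible* if its parameters form an infinite sequence in $(-1,1)$. By Proposition 2.6, each such sequence belongs to a probability measure $\sigma$. Up to a null set, $\sigma'>0$ exactly where $|f|<1$.

For a finite word $\mathbf w$ in $(-1,1)$, let $\mathbf w*f$ be the function whose parameters are $\mathbf w$ followed by those of $f$. At each point of $\mathbb T$, the map $f\mapsto\mathbf w*f$ acts on values as an isometry of the hyperbolic metric $\varrho$ of $\mathbb D$.

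**Lemma 6.3.** *Let $\Sigma\subseteq[\alpha,\beta]$ be a Borel set and let $\gamma\in(-1,1)$, with $0<\omega(\Sigma)\le\frac2\pi\arccos|\gamma|$. Let $g$ be admissible with $|g|<1$ almost everywhere on $\Sigma$, and let $n\in\mathbb N_0$ and $\varepsilon>0$. For every sufficiently large $k$ there is an admissible $\tilde g$ such that:*

- *its first $n$ parameters are those of $g$, and its $k$-th parameter is $\gamma$;*
- *$|\tilde g|<1$ almost everywhere on $\Sigma$;*
- *$\varrho(\tilde g,g)<\varepsilon$ on $\Sigma$ outside a set of measure less than $\varepsilon$.*

*Proof.* *Step 1: every Schur function $h$ with real Taylor coefficients is a limit in measure of functions $\mathbf w*0$.* We may replace $h$ by $rh$ with $r<1$. Write $h=\mathbf w_j*h_j$, where $\mathbf w_j$ consists of the first $j$ parameters. Then $\varrho(h,\mathbf w_j*0)=\varrho(h_j,0)\to0$ in measure, by Proposition 5.2.

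*Step 2: there are real Schur functions $f,h$ with $f(0)=\gamma$ and with $|f|<1$, $\bar f=zh$ almost everywhere on $\Sigma$.* For $\gamma=0$ take $f=h=0$. Changing signs, we may otherwise assume $\gamma=\cos(\pi v/2)$ with $0<v<1$. Enlarge $\Sigma$ to a set $\Sigma'$ with $\omega(\Sigma')=v$.

The lens $\{\xi\in\mathbb D:2\operatorname{Re}\xi>\gamma(1+|\xi|^2)\}$ has right angles at its vertices $e^{\pm i\pi v/2}$. The chord joining them passes through $\gamma$ and meets $\mathbb T$ at the angle $\pi v/2$. So the inner arc of the lens has harmonic measure $v$ at $\gamma$. Let $\varphi$ be the conformal map of the strip $0<\operatorname{Re}\xi<1$ onto the lens which preserves the real axis and takes the line $\operatorname{Re}\xi=1$ to the inner arc. Then $\varphi(v)=\gamma$. Put
$$f(z)=\varphi\Big(\int_{\Sigma'}\frac{\zeta+z}{\zeta-z}\,d\omega(\zeta)\Big),\qquad h=-z^{-1}\tau_{-\gamma}(f).$$
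Then $f(0)=\gamma$, and almost everywhere on $\Sigma'$ the value of $f$ lies on the open inner arc. On that arc $\bar\xi=-\tau_{-\gamma}(\xi)$, which proves the claim.

*Step 3.* Approximate $h$ in measure by $h^\circ=(\eta_1,\dots,\eta_p)*0$, and put $\mathbf w=(-\eta_p,\dots,-\eta_1)$. On $\mathbb T$, Schur's recursion shows that the isometry defined by $\mathbf w$ sends $\overline{zh^\circ}$ to $0$. Since $f=\overline{zh}$ on $\Sigma$, we get $\varrho(\mathbf w*f,0)=\varrho(h,h^\circ)$ there. This is as small in measure as we please.

Finally, write $g=\mathbf u*g_n$ with $\mathbf u$ of length $n$, and approximate $g_n$ in measure by $\mathbf v*0$. Let $\mathbf o$ be a word of zeros, and put $\tilde g=\mathbf u*\mathbf v*\mathbf o*\mathbf w*f$. On $\Sigma$ we have $|\tilde g|<1$ and
$$\varrho(\tilde g,g)\le\varrho(\mathbf w*f,0)+\varrho(\mathbf v*0,g_n).$$
The length of $\mathbf o$ is arbitrary, so $\gamma$ can be placed at any sufficiently late position. $\square$

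**Theorem 6.4.** *Let $m\colon[\alpha,\beta]\to\{0,\dots,q\}$ be a Borel function, and let $0\le e\le I$ be a $q\times q$ matrix. The following are equivalent:*

(i) *There is a non-negative $q\times q$ measure $\sigma$ on $[\alpha,\beta]$ with $\operatorname{rank}\sigma'=m$ almost everywhere such that $e$ is a cluster point of its canonical moments.*

(ii) *$\sum_{j>l}v_j(e)\ge\int(m-l)_+\,d\omega$ for $l=0,\dots,q-1$.*

*Proof.* Theorem 6.2 and the continuity of the $v_j$ show that (i) implies (ii). Assume (ii). After a unitary conjugation, $2e-I=\operatorname{diag}(\epsilon_1,\dots,\epsilon_q)$ with $v_j:=v_j(e)=\frac2\pi\arccos|\epsilon_j|$. Put $\lambda_j=\omega\{m\ge j\}$, so that $\int(m-l)_+\,d\omega=\sum_{j>l}\lambda_j$.

Choose $c\ge0$ so that the numbers $\mu_j=\min(v_j,c)$ have sum $\sum_j\lambda_j$. Let $p$ be the number of indices with $v_j>c$. For $l\ge p$, condition (ii) gives $\sum_{j\le l}\mu_j\le\sum_{j\le l}\lambda_j$. The same then holds for $l<p$, because on $0\le l\le p$ the left side is linear and the right side is concave. Thus $\mu$ is majorized by $\lambda$. By the Hardy–Littlewood–Pólya and Birkhoff theorems, $\mu_j=\sum_\nu c_\nu\lambda_{\nu(j)}$ is a convex combination over permutations $\nu$.

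Partition $[\alpha,\beta]$ into Borel sets $\Omega_\nu$, each containing the fraction $c_\nu$ of every level set of $m$. The sets $\Sigma_j=\bigcup_\nu\big(\Omega_\nu\cap\{m\ge\nu(j)\}\big)$ then satisfy
$$\sum_j\mathbf 1_{\Sigma_j}=m,\qquad\omega(\Sigma_j)=\mu_j\le v_j .$$

For each $j$ with $\mu_j>0$, start from $g=0$ and apply Lemma 6.3 to $\Sigma_j$ repeatedly. At stage $i\ge1$, take $\varepsilon=2^{-i}$ and $n=k_{i-1}$, where $k_0=0$, and choose a position $k_i>k_{i-1}$ common to all $j$. Take $\gamma=\epsilon_j$ for even $i$ and $\gamma=\cos(\pi\mu_j/2)$ for odd $i$.

The parameters stabilize, so the functions converge locally uniformly, and hence weak-$*$ on $\mathbb T$, to an admissible $g_j$. By the Borel–Cantelli lemma they are also $\varrho$-Cauchy almost everywhere on $\Sigma_j$. Therefore $|g_j|<1$ almost everywhere on $\Sigma_j$.

For each $j$ with $\mu_j=0$, take any admissible $g_j$ whose $k_i$-th parameter tends to $\epsilon_j$ along even $i$ and to $1$ along odd $i$.

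Let $\sigma$ be the direct sum of the $q$ corresponding measures. Then $e_{k_i}\to e$ along even $i$, and $\operatorname{rank}\sigma'\ge m$ almost everywhere. Theorem 6.2 with $l=0$, applied along odd $i$, gives
$$\int\operatorname{rank}\sigma'\,d\omega\le\sum_j\mu_j=\int m\,d\omega .$$
Hence $\operatorname{rank}\sigma'=m$ almost everywhere. $\square$

**Remark 6.5.** For $m\equiv q$, condition (ii) forces $e=\frac12I$, which recovers the result of [21] for these measures. For $q=1$, we obtain
$$\limsup_{k\to\infty}|2e_k-1|\le\cos\Big(\frac\pi2\,\omega\{\sigma'>0\}\Big),$$
and equality is attained for every prescribed Borel set $\{\sigma'>0\}$.

## Appendix A. Some facts on dissipative matrices

A matrix $Z$ is *dissipative* if $\operatorname{Im}Z\ge0$. If it is also invertible, let $\operatorname{Arg}Z$ be the sum of the arguments of its eigenvalues, each taken in $[0,\pi]$. For the empty matrix this is $0$. We have $\operatorname{Arg}Z=\operatorname{Im}\operatorname{tr}\log Z$, with the logarithm cut along the negative imaginary axis. So $\operatorname{Arg}$ is a continuous branch of $\arg\det$, and it is harmonic along holomorphic families.

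**Lemma A.1.** *Let $Z$ be an invertible dissipative $n\times n$ matrix.*

(a) *$\operatorname{Arg}(-Z^*)=\pi n-\operatorname{Arg}Z$, and $\operatorname{Arg}(G^*ZG)=\operatorname{Arg}Z$ for invertible $G$.*

(b) *If a diagonal block $Z_0$ is invertible, then its Schur complement $Z/Z_0$ is dissipative, and $\operatorname{Arg}Z=\operatorname{Arg}Z_0+\operatorname{Arg}(Z/Z_0)$.*

(c) *If $G$ is rectangular and $G^*ZG$ is invertible, then $\operatorname{Arg}(G^*ZG)\le\operatorname{Arg}Z$.*

*Proof.* The first formula in (a) is immediate. The second holds modulo $2\pi$, and hence exactly because the general linear group is connected. In (b), the form of $Z/Z_0$ is a restriction of the form of $Z$. By continuity we may assume $\operatorname{Im}Z>0$. On this convex set both sides are continuous branches of $\arg\det Z$, and they agree at $iI$. For (c), complete the injective matrix $G$ to an invertible one and apply (a) and (b). $\square$

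**Lemma A.2.** *Let $\mathbf Z=\begin{pmatrix}\Lambda&B\\B'&Z\end{pmatrix}$ be dissipative, where $Z$ is invertible and $\Lambda$ is an $m\times m$ matrix with $\operatorname{Im}\Lambda>0$. Put $\Lambda_1=\Lambda-BZ^{-1}B'$. Then*
$$\operatorname{Arg}Z+\operatorname{Arg}(\Lambda_1-\Lambda^*)\ \ge\ \pi m-\frac\pi2\operatorname{rank}\operatorname{Im}\Lambda_1 .$$

*Proof.* For $h\in\mathbb C^m$ put $\psi_h=(h,-Z^{-1}B'h)$. Then $\mathbf Z\psi_h=(\Lambda_1h,0)$, so $\Lambda_1$ is dissipative. The matrix $\mathbf Z'=\mathbf Z-\operatorname{diag}(\Lambda^*,0)$ is therefore dissipative and invertible. By Lemma A.1(b), the left side of the inequality equals $\operatorname{Arg}\mathbf Z'$.

Let $h\in\ker\operatorname{Im}\Lambda_1$. Then $\langle(\operatorname{Im}\mathbf Z)\psi_h,\psi_h\rangle=0$, and hence $\mathbf Z^*\psi_h=\mathbf Z\psi_h$. For $g\in\mathbb C^m$ and $\xi=(g-h,0)+2\psi_h$, it follows that
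$$\begin{aligned}\langle\mathbf Z'\xi,\xi\rangle&=\langle\Lambda(g-h),g-h\rangle+4\operatorname{Re}\langle\Lambda_1h,g\rangle-\langle\Lambda^*(g+h),g+h\rangle\\&=4\operatorname{Re}\langle(\Lambda_1-\operatorname{Re}\Lambda)h,g\rangle+2i\big(\langle(\operatorname{Im}\Lambda)g,g\rangle+\langle(\operatorname{Im}\Lambda)h,h\rangle\big).\end{aligned}$$
Let $K$ be the matrix of this form in $(g,h)$. It has size $n=2m-\operatorname{rank}\operatorname{Im}\Lambda_1$ and positive definite imaginary part. The substitution $h\mapsto-h$ shows that $K$ is congruent to $-K^*$. So $\operatorname{Arg}K=\pi n/2$ by Lemma A.1(a). Finally, $\operatorname{Arg}\mathbf Z'\ge\operatorname{Arg}K$ by Lemma A.1(c). $\square$

**Lemma A.3.** *Let $\Lambda$ and $\Lambda_k$ be holomorphic dissipative $m\times m$ functions on $\mathbb D$ with $\Lambda_k\to\Lambda$ pointwise. Let $\Omega\subseteq\mathbb T$ be a Borel set on which $\operatorname{Im}\Lambda>0$ almost everywhere. Let $\psi(A,Z)$ be either of the functions*
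$$\operatorname{Arg}(Z-A^*),\qquad\operatorname{Re}\operatorname{tr}\big[(A-A^*)(Z-A^*)^{-1}\big].$$
*Then $\int_\Omega\psi(\Lambda,\Lambda_k)\,d\omega\to\int_\Omega\psi(\Lambda,\Lambda)\,d\omega$.*

*Proof.* Let $A_0=\operatorname{Im}A>0$ and let $Z$ be dissipative. Then $\|A_0^{1/2}(Z-A^*)^{-1}A_0^{1/2}\|\le1$. Consequently $|\psi|\le\pi m$, and $\psi$ is continuous in $A$, uniformly with respect to $Z$. Split $\Omega$ into countably many sets on which $\Lambda$ is nearly constant. This reduces the claim to the case where the first argument of $\psi$ is a constant matrix $A$.

The functions $\psi(A,\Lambda_k(\cdot))$ are uniformly bounded and harmonic in $\mathbb D$, and they converge pointwise to $\psi(A,\Lambda(\cdot))$. Since the Poisson kernels span a dense subspace of $L^1(\mathbb T)$, their boundary values converge weak-$*$ in $L^\infty(\mathbb T)$. $\square$

## References

1. K. R. Acharya, *Remling's theorem for vector-valued discrete Schrödinger operators*, arXiv:2603.00299.
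2. T. Ando, *Truncated moment problems for operators*, Acta Sci. Math. (Szeged) 31 (1970), 319–334.
3. Yu. Arlinskii, *Conservative discrete time-invariant systems and block operator CMV matrices*, arXiv:0808.1700.
4. S. V. Breimesser, D. B. Pearson, *Asymptotic value distribution for solutions of the Schrödinger equation*, Math. Phys. Anal. Geom. 3 (2000), 385–403.
5. J. Breuer, E. Ryckman, M. Zinchenko, *Right limits and reflectionless measures for CMV matrices*, arXiv:0902.1571.
6. M. J. Cantero, L. Moral, L. Velázquez, *Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle*, Linear Algebra Appl. 362 (2003), 29–56.
7. S. L. Carvalho, D. C. P. Freitas, *The Oracle Theorem for matrix-valued Jacobi operators*, arXiv:2607.03507.
8. D. Damanik, A. Pushnitski, B. Simon, *The analytic theory of matrix orthogonal polynomials*, arXiv:0711.2703.
9. H. Dette, W. J. Studden, *The Theory of Canonical Moments with Applications in Statistics, Probability, and Analysis*, Wiley, 1997.
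10. H. Dette, J. Wagener, *Matrix measures on the unit circle, moment spaces, orthogonal polynomials and the Geronimus relations*, arXiv:0904.4089.
11. J. Dombrowski, *Quasitriangular matrices*, Proc. Amer. Math. Soc. 69 (1978), 95–96.
12. B. Fritzsche, B. Kirstein, C. Mädler, *Matricial canonical moments and parametrization of matricial Hausdorff moment sequences*, arXiv:1711.00797.
13. B. Fritzsche, B. Kirstein, C. Mädler, *Schur analysis of matricial Hausdorff moment sequences*, arXiv:1908.05115.
14. B. Fritzsche, B. Kirstein, C. Mädler, *A Schur–Nevanlinna type algorithm for the truncated matricial Hausdorff moment problem*, arXiv:2005.03365.
15. P. R. Halmos, *Two subspaces*, Trans. Amer. Math. Soc. 144 (1969), 381–389.
16. S. Khrushchev, *Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$*, J. Approx. Theory 108 (2001), 161–248.
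17. M. G. Krein, *The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications I*, Mat. Sb. 20(62) (1947), 431–495.
18. M. Shamis, S. Sodin, *On the measure of the absolutely continuous spectrum for Jacobi matrices*, arXiv:1007.5033. This refines a bound of Deift–Simon and of A. Poltoratski and C. Remling, arXiv:0805.4439.
19. C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011), 125–171.
20. C. Remling, *Uniqueness of reflectionless Jacobi matrices and the Denisov–Rakhmanov theorem*, arXiv:1006.2780.
21. W. Van Assche, *Rakhmanov's theorem for orthogonal matrix polynomials on the unit circle*, arXiv:math/0606334.
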